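\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\PSL}{PSL}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Triangles in graphs with no induced four-cycle]{Bounds on the triangle density of graphs with no induced four-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound, from above and from below, the number of triangles in a graph with no induced four-cycle in terms of its order, size and clique number, and we show that both bounds are sharp up to absolute constants. In terms of the edge density $\eps$ and the clique-number density $\kappa$, the triangle density ranges from order $\kappa^3+\eps^3$ to order $\kappa^{2/3}\eps^{7/6}$. In particular, the upper bound of order $\kappa\eps$ that Fl{\o}ystad and Holmsen proved for $2$-Leray graphs fails for $3$-Leray graphs, which answers their question. The extremal graphs for the upper bound come from commuting involutions in the Ree groups ${}^2G_2(q)$.
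\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine how many triangles a graph with no induced four-cycle can have. We call such a graph \emph{$C_4$-free}. If $G$ has $n$ vertices, $e$ edges, $T$ triangles and clique number $\omega$, we write
\[
\eps=\frac{e}{\binom n2},\qquad \tau=\frac{T}{\binom n3},\qquad \kappa=\frac{\omega}{n}.
\]
We are concerned with the following problem, posed by Fl{\o}ystad and Holmsen \cite{FH}.

\begin{question}\label{q:range}
Let $G$ be $C_4$-free. How large and how small can $\tau$ be, for given $\eps$ and $\kappa$?
\end{question}

The relation between $\eps$ and $\kappa$ has been studied for some time. Answering a question of Erd\H{o}s, Gy\'arf\'as, Hubenko and Solymosi \cite{GHS} showed that $\kappa\geq \eps^2/10$, and that the exponent $2$ is best possible. Holmsen \cite{Ho} improved the bound to $\kappa\geq(1-\sqrt{1-\eps})^2$. Bounds on the number of cliques in graphs with a forbidden induced complete bipartite subgraph were given in \cite{LTTZ}.

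Triangles enter in \cite{FH}. A counting argument there gives a lower bound for $\tau$, which for small $\eps$ is asymptotically $\eps^2-\kappa(1-\eps)$. In the other direction, Boij--S\"oderberg theory is used to prove that
\begin{equation}\label{eq:FH}
\tau\leq \frac{(3-\kappa^2)\,\kappa\,\eps}{1+2\kappa-\kappa^2}
\end{equation}
whenever $G$ is $C_4$-free and its clique complex is $2$-Leray \cite[Theorem 2]{FH}. Note that the right-hand side is at most $3\kappa\eps$. Fl{\o}ystad and Holmsen knew of no $C_4$-free graph violating \eqref{eq:FH}, and they single out the following as the principal structural question of their paper.

\begin{question}\label{q:leray}
Does \eqref{eq:FH} hold for every $C_4$-free graph?
\end{question}

We answer Question \ref{q:range} up to absolute constants, and we show that the answer to Question \ref{q:leray} is no. More precisely, we prove (Theorems \ref{thm:upper} and \ref{thm:lower}) that every $C_4$-free graph satisfies
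\[
\max\left\{\binom{\omega}{3},\ \frac1{60}\Big(\frac en\Big)^{3}\right\}\ \leq\ T\ \leq\ 3\,\omega^{2/3}e^{7/6},
\]
where the term $(e/n)^3/60$ requires $e\geq 4n^{3/2}$. We then show (Theorem \ref{thm:sharp}) that each side is attained, up to a constant factor, by a $C_4$-free graph with exactly the prescribed values of $n$, $e$ and $\omega$, as long as $\omega\geq 7$ and
\[
\omega^2\leq e\leq 2^{-10}\sqrt{\omega}\,n^{3/2}.
\]
Apart from the constants, this is the whole range of $e$, since every $C_4$-free graph has $\binom\omega2\leq e\leq 2\sqrt\omega\,n^{3/2}$. In the language of densities (Corollary \ref{cor:density}), the smallest value of $\tau$ has order $\kappa^3+\eps^3$ and the largest has order $\kappa^{2/3}\eps^{7/6}$. The latter exceeds the bound \eqref{eq:FH} by a factor of order $(\eps/\kappa^2)^{1/6}$, and it is attained by graphs whose clique complexes are $3$-Leray. Thus the homological hypothesis in \eqref{eq:FH} cannot be weakened even by one step.

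These statements also have an algebraic reading. Let $I$ be the edge ideal of the complement of $G$, in a polynomial ring $S$. Then $G$ is $C_4$-free exactly when $I$ has a linear presentation \cite[Theorem 2.1]{EGHP}, and $\omega=\dim S/I$. By Hochster's formula the Leray number of the clique complex is the regularity of $S/I$, and
\[
T=\beta_{2,3}(S/I)-(n-2)\,\beta_{1,2}(S/I)+\binom n3
\]
(see \cite[Section 2]{FH}). So Question \ref{q:range} asks how many linear syzygies a linearly presented edge ideal can have, given its dimension and its number of generators. Our results show that the answer changes when the regularity of $S/I$ passes from two to three.

The upper bound is proved by applying the edge bound of \cite{GHS} twice, first to $G$ and then to the neighborhood of a vertex. The difficulty is to find a graph for which both applications are tight at once. It needs bounded cliques and degree about $\sqrt n$, and its vertex neighborhoods must again be $C_4$-free graphs of nearly maximal density. We show that the commuting graph on the involutions of a Ree group has these properties.

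Section \ref{sec:prelim} collects the elementary facts we use. In Section \ref{sec:ree} we study the graphs coming from the Ree groups and answer Question \ref{q:leray}. Section \ref{sec:bounds} contains the two bounds on the number of triangles, and in Section \ref{sec:sharp} we show that they are sharp. Section \ref{sec:open} describes what is left open.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. We write $T(G)$ for the number of triangles of $G$, and $N(v)$ for the set of neighbors of a vertex $v$. Induced subgraphs and disjoint unions of $C_4$-free graphs are $C_4$-free. A graph is $C_4$-free if and only if the common neighbors of any two non-adjacent vertices form a clique, and we use this reformulation without further comment.

\begin{definition}
Fix a field. The \emph{clique complex} $X(G)$ is the simplicial complex whose faces are the cliques of $G$. We say that $G$ is \emph{$d$-Leray} if $\widetilde H_i(X(G'))=0$ for every induced subgraph $G'$ of $G$ and every $i\geq d$.
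\end{definition}

For example, a triangle-free graph is $2$-Leray. For $d\geq 1$, a disjoint union of $d$-Leray graphs is $d$-Leray.

The next lemma is due to Gy\'arf\'as, Hubenko and Solymosi \cite{GHS}, up to the value of the constant. We include their argument in the form that we need.

\begin{lemma}\label{lem:degree}
Let $G$ be a $C_4$-free graph with $n\geq 1$ vertices and clique number at most $\omega$. Then $G$ has a vertex of degree less than $2\sqrt{\omega n}$, and $G$ has at most $2\sqrt{\omega}\,n^{3/2}$ edges.
\end{lemma}

\begin{proof}
Let $s\geq1$ be the largest integer with $\binom s2\omega<n$. Then $s^2\geq\binom{s+1}2\geq n/\omega$.

Let $A$ be an independent set of the largest possible size $\alpha$. For $a\in A$, the vertex $a$ together with the vertices outside $A$ whose only neighbor in $A$ is $a$ form a clique, since otherwise we could replace $a$ by two of them and enlarge $A$. Every remaining vertex is a common neighbor of two elements of $A$. Hence $G$ is covered by $\alpha+\binom\alpha2$ cliques, so $n\leq\binom{\alpha+1}2\omega$. It follows that $\alpha\geq s$.

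Let $\delta$ be the minimum degree, and choose $s$ elements of $A$. Any two of their neighborhoods share at most $\omega$ vertices, so
\[
n\geq s\delta-\binom s2\omega>s\delta-n.
\]
Thus $\delta<2n/s\leq 2\sqrt{\omega n}$. The bound on the number of edges follows by repeatedly deleting a vertex of minimum degree.
\end{proof}

\begin{definition}
Let $s$ be a positive integer. The \emph{blow-up} $G^{(s)}$ is obtained from $G$ by replacing each vertex with a clique of size $s$, called a \emph{class}, and joining two classes completely when the corresponding vertices are adjacent.
\end{definition}

\begin{lemma}\label{lem:blowup}
If $G$ has clique number $\omega$, then $G^{(s)}$ has clique number $s\omega$ and at least $s^3T(G)$ triangles. If $G$ is $C_4$-free, or $d$-Leray, then so is $G^{(s)}$.
\end{lemma}

\begin{proof}
The first statement is clear. Two vertices in the same class have the same closed neighborhood, so they cannot both lie on an induced four-cycle. Hence an induced four-cycle of $G^{(s)}$ gives one of $G$. Finally, suppose that an induced subgraph of $G^{(s)}$ contains two vertices of one class. The link of either of them in the clique complex is a cone, so deleting that vertex does not change the homotopy type. Repeating this, we arrive at a graph isomorphic to an induced subgraph of $G$.
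\end{proof}

\section{Commuting involutions in the Ree groups}\label{sec:ree}

Throughout this section $q=3^{2m+1}$ with $m\geq1$, and $R={}^2G_2(q)$ is the Ree group \cite{Ree}.

\begin{definition}
The graph $\Gamma_q$ has as its vertices the involutions of $R$. Two distinct involutions are adjacent if they commute.
\end{definition}

Our goal in this section is the following.

\begin{theorem}\label{thm:ree}
The graph $\Gamma_q$ has the following properties.
\begin{enumerate}
\item It is $C_4$-free.
\item It has $q^2(q^2-q+1)$ vertices, every vertex has degree $q(q-1)$, and every edge lies in exactly $q+2$ triangles. In particular $T(\Gamma_q)\geq q^7/12$.
\item Its clique number is $7$.
\item It is $3$-Leray over every field.
\end{enumerate}
\end{theorem}

We first recall the group theory that is needed.

\begin{theorem}[Ree \cite{Ree}, Ward \cite{Wa}]\label{thm:facts}
The group $R$ has order $q^3(q^3+1)(q-1)$, and the following hold.
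\begin{enumerate}
\item[(a)] The Sylow $2$-subgroups of $R$ are elementary abelian of order $8$, and all involutions of $R$ are conjugate.
\item[(b)] The centralizer of an involution $w$ is $\langle w\rangle\times L$, where $L\cong\PSL_2(q)$.
\item[(c)] If $x\neq1$ has order prime to $6$, then the centralizer of $x$ is abelian.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:twist}
Statement (c) is the one that rules out four-cycles, so we recall why it is true. The group $R$ consists of the fixed points of an endomorphism $F$ of the algebraic group of type $G_2$ in characteristic $3$, and $F$ interchanges long and short roots. The element $x$ is semisimple, so it lies in an $F$-stable maximal torus. Suppose that some root of this torus is trivial on $x$. Since $F(x)=x$, both a long root and a short root are then trivial on $x$. But a long root and a short root of $G_2$ generate a subgroup of index at most $2$ in the character lattice, so $x^2=1$, a contradiction. Hence no root is trivial on $x$. As $G_2$ is simply connected, the centralizer of $x$ in the algebraic group is the torus itself \cite[Theorems 3.5.3 and 3.5.6]{Ca}.
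\end{remark}

We also use some standard properties of $L=\PSL_2(q)$, which hold because $q\equiv3\pmod 4$ (see \cite[Section II.8]{Hu}). The group $L$ has order $q(q^2-1)/2$. It contains $q(q-1)/2$ involutions, and the centralizer of each is dihedral of order $q+1$. An element of $L$ whose order is divisible by $3$ fixes exactly one point of the projective line over $\mathbb F_q$, and the stabilizer of a point has odd order $q(q-1)/2$.

\begin{lemma}\label{lem:real}
No element of $L$ whose order is divisible by $3$ is inverted by an involution of $L$.
\end{lemma}

\begin{proof}
Such an element and its inverse have the same unique fixed point on the projective line. An involution conjugating one to the other would fix that point, whereas the stabilizer of the point has odd order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ree}]
(1) Let $u$ and $v$ be involutions that do not commute, and let $w$ and $w'$ be common neighbors of $u$ and $v$. We must show that $w$ and $w'$ commute. Set $x=(uv)^2$. Then $x\neq1$, because $u$ and $v$ do not commute. By Theorem \ref{thm:facts}(a) the group $R$ has no element of order $4$, so $x$ has odd order.

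Both $u$ and $v$ lie in the centralizer $\langle w\rangle\times L$ of $w$. Write $u=w^i\bar u$ and $v=w^j\bar v$ with $\bar u,\bar v\in L$. Since $u$ and $v$ are different from $w$, the elements $\bar u$ and $\bar v$ are involutions. Now $x=(\bar u\bar v)^2$ lies in $L$ and is inverted by $\bar u$. By Lemma \ref{lem:real}, the order of $x$ is not divisible by $3$. So the centralizer of $x$ in $R$ is abelian, by Theorem \ref{thm:facts}(c). This centralizer contains $w$ and $w'$, and therefore they commute.

(2) By Theorem \ref{thm:facts}(a) and (b), the number of involutions is
\[
\frac{q^3(q^3+1)(q-1)}{q(q^2-1)}=q^2(q^2-q+1).
\]
The neighbors of $w$ are the elements $\bar u$ and $w\bar u$, where $\bar u$ is an involution of $L$. There are $q(q-1)$ of them.

Let $u=w^i\bar u$ be a neighbor of $w$. The elements commuting with both $w$ and $u$ form the group $\langle w\rangle\times D$, where $D$ is the centralizer of $\bar u$ in $L$. The group $D$ is dihedral of order $q+1$, and $(q+1)/2$ is even, so $D$ has $(q+1)/2+2$ elements of order at most $2$. Hence $\langle w\rangle\times D$ has $q+4$ involutions. Two of these are $w$ and $u$, and the other $q+2$ are their common neighbors. It follows that
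\[
T(\Gamma_q)=\frac{q^2(q^2-q+1)\cdot q(q-1)\cdot(q+2)}{6}=\frac{q^3(q^4-2q^2+3q-2)}{6}\geq\frac{q^7}{12}.
\]

(3) A clique generates an elementary abelian $2$-subgroup, which has at most $7$ involutions by Theorem \ref{thm:facts}(a). A Sylow $2$-subgroup gives a clique of size $7$.

(4) We use the usual comparison with a poset of elementary abelian subgroups, as in \cite{Qu}. Let $W$ be a set of involutions, and let $P$ be the poset of nonempty cliques contained in $W$. The map $\sigma\mapsto\langle\sigma\rangle\cap W$ is an order-preserving, idempotent map from $P$ to itself, and the image of $\sigma$ contains $\sigma$. Hence the order complex of $P$ is homotopy equivalent to the order complex of the image \cite[Corollary 10.12]{Bj}. Distinct cliques in the image generate distinct subgroups, and these have order $2$, $4$ or $8$. So a chain in the image has at most three elements. Thus the clique complex of the subgraph induced on $W$ is homotopy equivalent to a complex of dimension at most $2$.
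\end{proof}

This already settles Question \ref{q:leray}.

\begin{corollary}\label{cor:counter}
For every $q$, the graph $\Gamma_q$ is $C_4$-free and $3$-Leray, and it satisfies
\[
\tau>\frac{q+2}{7}\,\kappa\,\eps.
\]
In particular it violates \eqref{eq:FH}, and there is no constant $C$ such that $\tau\leq C\kappa\eps$ for all $C_4$-free graphs.
\end{corollary}

\begin{proof}
Let $n$, $e$ and $T$ count the vertices, edges and triangles of $\Gamma_q$. By Theorem \ref{thm:ree} we have $3T=(q+2)e$ and $\kappa=7/n$, so
\[
\frac\tau\eps=\frac{3T}{(n-2)e}=\frac{q+2}{n-2}>\frac{q+2}{7}\,\kappa.
\]
Since $q\geq27$, the factor $(q+2)/7$ is greater than $3$.
\end{proof}

\begin{example}
The graph $\Gamma_{27}$ has $512487$ vertices and is regular of degree $702$. Each of its edges lies in $29$ triangles, while \eqref{eq:FH} would allow an average of less than $21$.
\end{example}

\begin{remark}
A negative answer to Question \ref{q:leray} can also be extracted from the work of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS}. For every $k\geq 6$ they construct finite flag pseudomanifolds of dimension $3$ with no induced cycles of length between $4$ and $k-1$. Such a complex has clique number $4$, and each of its edges lies in at least $k$ triangles. This gives no useful control of the number of vertices, however. What matters for Question \ref{q:range} is that $\Gamma_q$ has only about $q^4$ vertices.
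\end{remark}

\section{Bounding the number of triangles}\label{sec:bounds}

We begin with the upper bound. As in \cite{CN}, we count each triangle at its first vertex in a degeneracy ordering.

\begin{theorem}\label{thm:upper}
Let $G$ be a $C_4$-free graph with $e$ edges and clique number $\omega$. Then
\[
T(G)\leq 3\,\omega^{2/3}e^{7/6}.
\]
\end{theorem}

\begin{proof}
Order the vertices as $v_1,\dots,v_n$ so that $v_i$ has minimum degree in the subgraph $G_i$ induced on $\{v_i,\dots,v_n\}$. Let $d_i$ be that degree, so that $\sum_i d_i=e$. Let $n_i$ be the number of vertices of $G_i$. By Lemma \ref{lem:degree} we have $d_i^2\leq4\omega n_i$, and clearly $n_id_i\leq2e$. Hence
\[
d_i^3\leq 8\,\omega e\qquad\text{for all } i.
\]
The triangles whose first vertex is $v_i$ correspond to the edges among the $d_i$ neighbors of $v_i$ in $G_i$. These neighbors induce a $C_4$-free graph with clique number at most $\omega$. By Lemma \ref{lem:degree} again, there are at most $2\sqrt\omega\,d_i^{3/2}$ such edges. Therefore
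\[
T(G)\leq 2\sqrt\omega\sum_i d_i^{3/2}\leq 2\sqrt\omega\,(8\omega e)^{1/6}\sum_i d_i=2\sqrt2\,\omega^{2/3}e^{7/6}.\qedhere
\]
\end{proof}

For the lower bound, we of course have $T(G)\geq\binom\omega3$. The next theorem gives a bound that does not involve $\omega$. Some hypothesis on $e$ is necessary, since incidence graphs of projective planes have no triangles and on the order of $n^{3/2}$ edges.

\begin{theorem}\label{thm:lower}
Let $G$ be a $C_4$-free graph with $n\geq1$ vertices and $e\geq4n^{3/2}$ edges. Then
\[
T(G)\geq\frac1{60}\Big(\frac en\Big)^3.
\]
\end{theorem}

\begin{proof}
Let $d=\lceil e/n\rceil$, so that $d\geq4\sqrt n\geq4$. Repeatedly delete vertices of degree less than $e/n$. Fewer than $e$ edges are removed in this way, so we are left with a nonempty induced subgraph $H$ of minimum degree at least $d$. Let $H$ have $h$ vertices; then $d<h\leq n$.

For each vertex $v$ of $H$, choose a set $S_v$ of exactly $d$ neighbors of $v$ in $H$. For an unordered pair $P$ of vertices of $H$, let $c(P)$ be the number of $v$ with $P\subseteq S_v$. Then
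\[
\sum_Pc(P)=h\binom d2\geq\frac38\,hd^2.
\]
Suppose first that the pairs $P$ which are edges contribute at least half of this sum. An edge $P\subseteq S_v$ forms a triangle with $v$, and each triangle arises in at most three ways. Hence $T(G)\geq hd^2/16\geq d^3/16$, and we are done.

Otherwise, the sum $Z$ of $c(P)$ over the non-edges $P$ satisfies $Z\geq 3hd^2/16$. There are at most $h^2/2$ non-edges, so the Cauchy--Schwarz inequality shows that the sum of $c(P)^2$ over the non-edges is at least $2Z^2/h^2$. Since $d^2\geq16h$, we have $2Z/h^2\geq6$, that is, $Z\leq\frac16\cdot 2Z^2/h^2$. Consequently
\[
\sum_{P\text{ a non-edge}}\binom{c(P)}2\ \geq\ \frac12\cdot\frac56\cdot\frac{2Z^2}{h^2}\ \geq\ \frac{15}{512}\,d^4.
\]
The left-hand side counts the choices of a non-edge $P$ and a pair $\{v,v'\}$ with $P\subseteq S_v\cap S_{v'}$. For every such choice, $v$ and $v'$ are adjacent, because $G$ is $C_4$-free. Set $\lambda(v,v')=|S_v\cap S_{v'}|$, which is at most $d$. Summing over the edges $vv'$ of $H$, we obtain
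\[
\frac{15}{512}\,d^4\leq\sum_{vv'}\binom{\lambda(v,v')}2\leq\frac d2\sum_{vv'}\lambda(v,v')\leq\frac{3d}2\,T(G).
\]
Thus $T(G)\geq5d^3/256\geq d^3/60$.
\end{proof}

\section{Attaining the bounds}\label{sec:sharp}

We now show that the bounds of Section \ref{sec:bounds} cannot be improved, apart from the constants.

\begin{theorem}\label{thm:sharp}
There are absolute constants $c,C>0$ with the following property. Let $n$, $e$ and $\omega$ be positive integers with
\begin{equation}\label{eq:range}
\omega\geq7\qquad\text{and}\qquad\omega^2\leq e\leq2^{-10}\sqrt\omega\,n^{3/2}.
\end{equation}
Then there are $C_4$-free graphs $G^-$ and $G^+$, each having exactly $n$ vertices, exactly $e$ edges and clique number exactly $\omega$, such that
\[
T(G^-)\leq C\Big(\omega^3+\Big(\frac en\Big)^3\Big)\qquad\text{and}\qquad T(G^+)\geq c\,\omega^{2/3}e^{7/6}.
\]
Moreover, $G^-$ is $2$-Leray and $G^+$ is $3$-Leray.
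\end{theorem}

Observe that \eqref{eq:range} forces $\omega\leq2^{-20/3}n<n/100$. Before giving the proof, we construct graphs with a prescribed number of edges and few triangles. They will serve both to build $G^-$ and to adjust the size of $G^+$.

\begin{lemma}\label{lem:pad}
Assume \eqref{eq:range}, and let $f$ be an integer with $0\leq f\leq e$. Then there is a $C_4$-free, $2$-Leray graph $B_f$ with at most $n/2$ vertices, exactly $f$ edges, clique number at most $\omega$, and at most $2^{25}(e/n)^3$ triangles.
\end{lemma}

\begin{proof}
Let $s=\lceil2^{18}e^2/n^3\rceil$. If $s\geq2$, then $s\leq2^{19}e^2/n^3\leq\omega/2$ by \eqref{eq:range}. So in every case $2s\leq\omega$, and hence $n>200s$. By Bertrand's postulate there is a prime $p$ with
\[
\tfrac18\sqrt{n/s}<p\leq\tfrac14\sqrt{n/s}.
\]
Let $\Pi$ be the point-line incidence graph of the projective plane of order $p$. It has $2(p^2+p+1)\leq4p^2$ vertices, between $p^3$ and $3p^3$ edges, and no cycles of length $3$ or $4$. By Lemma \ref{lem:blowup}, the graph $\Pi^{(s)}$ is $C_4$-free and $2$-Leray, with clique number $2s\leq\omega$. It has at most $4p^2s\leq n/4$ vertices, and its number of edges is at least
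\[
p^3s^2\geq2^{-9}n^{3/2}s^{1/2}\geq e.
\]
If $s=1$ it has no triangles. If $s\geq2$, then each triangle lies in the union of two adjacent classes, so
\[
T(\Pi^{(s)})\leq3p^3\binom{2s}3\leq4p^3s^3\leq\frac{(ns)^{3/2}}{16}\leq2^{25}\Big(\frac en\Big)^3.
\]
Delete vertices of $\Pi^{(s)}$ one at a time, and stop as soon as at most $f$ edges remain. Say that $f-r$ edges remain. If $r=0$, we take $B_f$ to be the remaining graph. If $r>0$, then $r$ is less than the degree of the last deleted vertex, so $r+1\leq n/4$. In that case we add a disjoint star with $r$ edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $G^-$ be the disjoint union of the complete graph $K_\omega$, the graph $B_f$ with $f=e-\binom\omega2$, and enough isolated vertices to bring the total to $n$. By Lemma \ref{lem:pad}, it has all the required properties.

To construct $G^+$, set $s=\lfloor\omega/7\rfloor$, so that $\omega/14\leq s\leq\omega/7$. Suppose first that $e<27^6s^2$. Then $\omega^{2/3}e^{7/6}\leq27^7\omega^3$, while $\binom\omega3\geq\omega^3/27$. So we may take $G^+=G^-$.

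Otherwise, let $q\geq27$ be the largest odd power of $3$ with $q^6s^2\leq e$. Then $(9q)^6s^2>e$. Let $H=\Gamma_q^{(s)}$. By Theorem \ref{thm:ree} and Lemma \ref{lem:blowup}, the graph $H$ is $C_4$-free and $3$-Leray, with clique number $7s\leq\omega$. Using \eqref{eq:range}, its number of vertices is at most
\[
q^4s=(q^6s^2)^{2/3}s^{-1/3}\leq e^{2/3}\Big(\frac{14}\omega\Big)^{1/3}\leq14^{1/3}\,2^{-20/3}\,n<\frac n4.
\]
Each vertex of $H$ has degree at most $q^2s$, so the number $e_H$ of edges of $H$ is at most $q^6s^2/2\leq e/2$. Finally,
\[
T(H)\geq\frac{q^7s^3}{12}=\frac{s^{2/3}(q^6s^2)^{7/6}}{12}\geq\frac{\omega^{2/3}e^{7/6}}{12\cdot9^7\cdot14^{2/3}}.
\]
Since $\binom\omega2\leq e/2$, the integer $f=e-e_H-\binom\omega2$ lies between $0$ and $e$. The disjoint union of $H$, $K_\omega$ and $B_f$ has at most $n/4+n/100+n/2<n$ vertices. Adding isolated vertices to it gives $G^+$.
\end{proof}

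We can now answer Question \ref{q:range} in the form in which it was asked. Given real numbers $\eps,\kappa\in(0,1)$, consider all sequences of $C_4$-free graphs whose orders tend to infinity, whose edge densities tend to $\eps$, whose clique-number densities tend to $\kappa$, and whose triangle densities converge. Let $\tau_{\min}(\eps,\kappa)$ and $\tau_{\max}(\eps,\kappa)$ be the infimum and the supremum of the limiting triangle densities. By Lemma \ref{lem:degree}, such sequences can exist only if $\kappa^2\leq\eps\leq4\sqrt\kappa$.

\begin{corollary}\label{cor:density}
There are absolute constants $c,C>0$ such that, whenever $2\kappa^2<\eps<2^{-9}\sqrt\kappa$,
\begin{align*}
c\,(\kappa^3+\eps^3)&\leq\tau_{\min}(\eps,\kappa)\leq C\,(\kappa^3+\eps^3),\\
c\,\kappa^{2/3}\eps^{7/6}&\leq\tau_{\max}(\eps,\kappa)\leq C\,\kappa^{2/3}\eps^{7/6}.
\end{align*}
The same estimates hold if only $3$-Leray graphs are allowed.
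\end{corollary}

\begin{proof}
Along any of the sequences considered, $e\geq4n^{3/2}$ holds eventually. So Theorem \ref{thm:lower} and the inequality $T(G)\geq\binom\omega3$ give the lower bound on $\tau_{\min}$, and Theorem \ref{thm:upper} gives the upper bound on $\tau_{\max}$. For large $n$, the integers $\omega=\lfloor\kappa n\rfloor$ and $e=\lfloor\eps n^2/2\rfloor$ satisfy \eqref{eq:range}. The other two inequalities follow by applying Theorem \ref{thm:sharp} and passing to convergent subsequences.
\end{proof}

\begin{remark}
Comparing Corollary \ref{cor:density} with \eqref{eq:FH}, we see that there is an absolute constant $K$ such that \eqref{eq:FH} fails for some $3$-Leray, $C_4$-free graphs at every pair of densities with $K\kappa^2<\eps<2^{-9}\sqrt\kappa$. On the other hand, the graphs $G^-$ are $2$-Leray. So in this range the $2$-Leray hypothesis changes the order of the largest triangle density, but not that of the smallest.
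\end{remark}

\section{Some open questions}\label{sec:open}

We have made no attempt to optimize constants, and our results leave out the strip in which $\eps$ lies between $2^{-9}\sqrt\kappa$ and $4\sqrt\kappa$. The bounds of Section \ref{sec:bounds} remain valid there, but we do not know which pairs $(\eps,\kappa)$ occur. This is the problem of Erd\H{o}s studied in \cite{GHS,Ho,FH}. The graphs $\Gamma_q$ have $\kappa/\eps^2\to7$ and do not improve on what is known about it.

\begin{question}
Let $\kappa(\eps)$ be the smallest limiting clique-number density of $C_4$-free graphs with edge density $\eps$. Does $\kappa(\eps)/\eps^2$ converge as $\eps\to0$? What is the order of the triangle density of the graphs that attain $\kappa(\eps)$?
\end{question}

The hypothesis $\omega\geq7$ in Theorem \ref{thm:sharp} comes from the Sylow $2$-subgroups of the Ree groups. It plays no role in Corollary \ref{cor:density}, but our construction does not avoid it.

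\begin{question}
Is Theorem \ref{thm:upper} sharp up to a constant factor when $3\leq\omega\leq6$?
\end{question}

Finally, one can ask about larger cliques. Counting each clique at its first vertex in a degeneracy ordering, Lemma \ref{lem:degree} and induction on $j$ show that a $C_4$-free graph has at most
\[
C_j\,\omega^{\,j-2+2^{1-j}}\,n^{\,2-2^{1-j}}
\]
cliques of size $j$, where $C_j$ depends only on $j$. Projective planes show that the exponents are correct for $j=2$, and the graphs $\Gamma_q$ show this for $j=3$. By Remark \ref{rem:twist}, our argument depends on an endomorphism that exchanges long and short roots in a group of rank two, and we see no way to carry it to the next case.

\begin{question}
Are there $C_4$-free graphs with $n$ vertices, bounded clique number, and on the order of $n^{15/8}$ cliques of size four?
\end{question}

\end{document}
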